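\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\hE}{\widehat{\mathrm{E}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Uniqueness in law for polynomial diffusions with convex variances on a closed convex state space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
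\maketitle

\begin{abstract}
We prove that a polynomial diffusion on an arbitrary closed convex set is unique in law, provided every affine function that is non-negative on the set has an instantaneous variance that is convex in the state. The diffusion matrix may be degenerate, the boundary may be singular and attainable, and the moments need not determine the law. We express the Laplace transform through the solution of a stochastic Riccati equation, and show that convexity of the variances is also necessary for such a representation. Explosion of the Riccati equation is ruled out by a Lyapunov function built from the diffusion itself. As an application we obtain well-posedness for affine diffusions on the positive semi-definite matrices with additional multiplicative noise.

\medskip\noindent
\emph{MSC:} 60J60, 60H10, 91G30.\\
\emph{Keywords:} polynomial diffusions, martingale problem, stochastic Riccati equation, duality, Wishart processes.
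\end{abstract}

\section{Introduction}

A polynomial diffusion is a solution, with values in a closed set $E\subset\R^p$, of an equation
\begin{equation}\label{eq:sde}
\dd X_t=b(X_t)\,\dd t+c(X_t)^{1/2}\,\dd W_t,
\end{equation}
where $b$ is affine and $c$ is a polynomial of degree at most two. These processes extend the affine diffusions of \cite{dfs03}. They are used as factor models in finance because all their moments can be computed from $b$ and $c$, see \cite{ckt12,fl16}.

It is much less clear that $b$ and $c$ determine the \emph{law} of $X$. The square root of $c$ is in general not Lipschitz at the boundary of $E$. Moreover, a quadratic $c$ can produce log-normal tails, for which the moment problem is indeterminate. The problem of finding conditions for uniqueness in law was posed by Filipovi\'c and Larsson \cite[Section~2]{fl16}. They prove uniqueness when $c$ grows at most linearly on $E$, when $p=1$, and when Lipschitz components are attached to a process for which uniqueness is already known \cite[Theorems~4.2--4.4]{fl16}. The case $E=\R^p$ is classical, and in the presence of jumps uniqueness can fail, see \cite{kk20} for both facts. These results leave open the multidimensional case in which square-root noise and multiplicative noise act on the same coordinates. A typical example is
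\begin{equation}\label{eq:matrix}
\dd X_t=(\beta+B(X_t))\,\dd t+\sqrt{X_t}\,\dd W_t\sqrt{\alpha+X_t}+\sqrt{\alpha+X_t}\,\dd W_t^\top\sqrt{X_t}
\end{equation}
on the cone $S^n_+$ of positive semi-definite matrices. Equations of this kind have been treated when the drift keeps $X$ away from the boundary \cite{mps11}, and by spectral methods when they are orthogonally invariant \cite{gm13}.

In this paper we solve the uniqueness problem on \emph{every} closed convex state space, under the single condition
\begin{equation}\label{eq:V}
x\mapsto u^\top c(x)u\ \text{ is convex on $E$, whenever }\ \inf_{x\in E}u^\top x>-\infty .
\end{equation}
We then say that the diffusion has \emph{convex variances}. No ellipticity, no regularity of the boundary and no strict inequality for the drift is required. Condition (\ref{eq:V}) holds whenever the quadratic part of $c$ is positive semi-definite. It also holds for (\ref{eq:matrix}), although there the quadratic part is indefinite. If $E$ contains no line, we show that (\ref{eq:V}) is equivalent to a \emph{stochastic affine transform formula}
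\begin{equation}\label{eq:intro}
\E_x\exp(-f(X_t))=\hE\exp(-F_t(x)),\quad x\in E,
\end{equation}
where $f$ is an affine function and $F_t$ is a random affine function. Our method therefore stops at (\ref{eq:V}). It does not cover catalytic variances such as $x_1x_2$, and we do not decide whether all polynomial diffusions are unique in law.

Deducing uniqueness from a duality like (\ref{eq:intro}) is a standard method \cite[Section~4.4]{ek86}. Laplace duality with a random dual is known for branching processes in a random environment \cite{myt96}, with competition \cite{hw07} and with collisions \cite{fv24}; for the half-line it is studied systematically in \cite{fv25}. In those settings positivity of the dual is a coordinatewise matter. For a general convex set, the difficulty is to construct $F$ so that it stays non-negative on $E$, since no explicit boundary conditions on $b$ and $c$ are available. For affine processes, Spreij and Veerman \cite{sv10} control the deterministic Riccati equations on general convex sets by using the process in place of such conditions. We do the same for the stochastic equation, but in contrast to \cite{sv10} we cannot assume well-posedness. We use only the existence of solutions, to turn a barrier function of the type in \cite{vin63} into a Lyapunov function for $F$.

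Section~\ref{sec:prelim} collects some consequences of existence. In Section~\ref{sec:main} we introduce the stochastic Riccati equation and state the two main results, the transform formula and well-posedness. Their proofs are completed in the next two sections: Section~\ref{sec:nonexp} excludes explosion, and Section~\ref{sec:lines} deals with state spaces that contain lines. Section~\ref{sec:cones} concerns cones. There we prove ergodicity under mean reversion and treat a class of matrix-valued diffusions that includes (\ref{eq:matrix}).

\section{Preliminary results on the martingale problem}\label{sec:prelim}

Throughout, $E\subset\R^p$ is closed and convex with non-empty interior. The last requirement is no restriction, as one can pass to the affine hull. We are given an affine function $b(x)=a^0+ax$ and a symmetric matrix $c(x)$, whose entries are polynomials of degree at most two and which is positive semi-definite for $x\in E$. Gradients are row vectors. We write
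\[
\A g=\nabla g\,b+\half\tr(\nabla^2g\,c),\qquad \Gamma(g)=\nabla g\,c\,\nabla g^\top ,
\]
so that for a $C^2$-function $G$ of one variable
\begin{equation}\label{eq:chain}
\A(G\circ g)=G'(g)\A g+\half G''(g)\Gamma(g).
\end{equation}
We put $\langle x\rangle=(1+|x|^2)^{1/2}$ and denote by $m_t(x)$ the solution of $\dot m=b(m)$, $m_0=x$. The letter $C$ stands for constants that may change from line to line.

\begin{definition}
Let $X$ be the coordinate process on the space of continuous $E$-valued paths. A probability measure $\PP$ on this space is a \emph{solution} (of the martingale problem for $\A$) if $g(X_t)-\int_0^t\A g(X_s)\,\dd s$ is a martingale for all $g\in C_c^\infty(\R^p)$. We write $\PP_x$ for any solution with $X_0=x$, and $\E_x$ for its expectation. We call $E$ a \emph{state space} if a solution $\PP_x$ exists for every $x\in E$. The martingale problem is \emph{well-posed} if in addition each $\PP_x$ is unique.
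\end{definition}

\begin{remark}\label{rem:standard}
We use the following standard facts, which hold for all continuous coefficients with $|b|^2+|c|\le C\langle x\rangle^2$.

1. For any measurable $\sigma$ with $\sigma\sigma^\top=c$ on $E$, the solutions are the laws of the $E$-valued weak solutions of $\dd X=b(X)\dd t+\sigma(X)\dd W$ \cite[Section~5.4]{ks91}. Conditioning a solution on $X_0=x$ gives a solution for almost every $x$ \cite[Lemma~5.4.19]{ks91}.

2. A sequence of solutions with weakly convergent initial laws is tight, and its limit points are solutions. Approximating by finitely supported laws, we see that on a state space there is a solution for every initial law.

3. If any two solutions with the same initial law have the same one-dimensional distributions, then solutions are unique and strong Markov \cite[Theorem~4.4.2]{ek86}.

4. The set $E$ is a state space if and only if $\A$ satisfies the positive maximum principle on $E$ \cite[Theorem~4.5.4 and Proposition~5.3.5]{ek86}. This means that $\A g(x_0)\le0$ whenever $g\in C_c^\infty(\R^p)$ attains a non-negative maximum over $E$ at $x_0$.
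\end{remark}

\begin{lemma}\label{lem:moments}
For every $q\in\R$ there is a constant $C_q\geq0$ such that $\E_x\langle X_t\rangle^q\le e^{C_qt}\langle x\rangle^q$ for all solutions $\PP_x$. Moreover, $\E_xX_t=m_t(x)$.
\end{lemma}
\begin{proof}
We have $\A\langle\cdot\rangle^q\le C_q\langle\cdot\rangle^q$, so $e^{-C_qt}\langle X_t\rangle^q$ is a positive local supermartingale. This gives the first assertion. Taking $q=2$ shows that the local martingale part of $X$ is a martingale, which gives the second.
\end{proof}

The next lemma is a version for affine functions of \cite[Lemma~2.3]{sv10}, see also \cite[Theorem~5.1]{fl16}.

\begin{lemma}\label{lem:min}
Let $E$ be a state space. If an affine function $f$ attains its minimum over $E$ at $x_0$, then $\Gamma(f)(x_0)=0$ and $\A f(x_0)\ge0$.
\end{lemma}
\begin{proof}
For $\theta>0$, the function $g=1-\exp(-\theta(f-f(x_0)))$ is non-negative on $E$ and vanishes at $x_0$. By Lemma~\ref{lem:moments} and (\ref{eq:chain}),
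\[
0\le\lim_{t\downarrow0}t^{-1}\E_{x_0}g(X_t)=\A g(x_0)=\theta\A f(x_0)-\half\theta^2\Gamma(f)(x_0).
\]
Since $\Gamma(f)(x_0)\geq0$ and $\theta$ is arbitrary, both assertions follow.
\end{proof}

We now construct the measure from which the Lyapunov function of Section~\ref{sec:nonexp} is made.

\begin{prop}\label{prop:mu}
Let $E$ be a state space. There exist $\gamma>0$ and a measure $\mu$ on $E$ with the following properties.
\begin{enumerate}
\item $\int\langle x\rangle^{-p-1}\mu(\dd x)<\infty$.
\item If $g$ is $C^2$ on a neighborhood of $E$, and $g\geq0$ and $g+|\A g|\le C\langle\cdot\rangle^{-p-1}$ on $E$, then $\int\A g\,\dd\mu\le\gamma\int g\,\dd\mu$.
\item If $g$ is non-negative, continuous and convex on $E$, then
\[
\int g\,\dd\mu\ge\int_0^\infty e^{-\gamma t}\int_Eg(m_t(x))\,\dd x\,\dd t .
\]
\end{enumerate}
\end{prop}
\begin{proof}
Take a solution whose initial law has a strictly positive density on $E$ and condition it on $X_0$. This yields a measurable family $(\PP_x)$ such that $\PP_x$ is a solution started at $x$, for Lebesgue almost every $x\in E$. Fix $\gamma>C_{-p-1}$ and put
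\[
\mu(\dd y)=\int_0^\infty e^{-\gamma t}\int_E\PP_x(X_t\in\dd y)\,\dd x\,\dd t .
\]
The first property follows from Lemma~\ref{lem:moments}, and the third from the same lemma and Jensen's inequality. For $g$ as in the second property, $g$ and $\A g$ are bounded on $E$, so It\^o's formula gives
\[
g(x)=\int_0^\infty e^{-\gamma t}\,\E_x(\gamma g-\A g)(X_t)\,\dd t .
\]
By the first property we may integrate over $x$, and we obtain $\int(\gamma g-\A g)\,\dd\mu=\int_Eg\,\dd x\ge0$.
\end{proof}

\section{The stochastic Riccati equation}\label{sec:main}

\subsection{Definitions}\label{subsec:def}

In this subsection $E$ is a state space that contains no line. Let $\mathcal L$ be the $(p+1)$-dimensional space of affine functions on $\R^p$. For $f\in\mathcal L$ put
\[
\|f\|=\max(|f(0)|,|\nabla f|),\qquad \delta(f)=\inf_{x\in E}\frac{f(x)}{1+|x|},
\]
and let
\[
D=\{f\in\mathcal L:\delta(f)>0\}.
\]
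The function $\delta$ is concave and positively homogeneous, and $|\delta(f)-\delta(g)|\le\|f-g\|$. Hence $D$ is an open convex cone.

The cone $D$ is not empty. Indeed, the recession cone of $E$ contains no line, so some linear function is strictly positive on its non-zero elements. Every limit point of $x/|x|$, as $|x|\to\infty$ in $E$, lies in the recession cone. Adding a large constant to the linear function therefore gives an element of $D$. We fix $h\in D$ with $h(x)\ge1+|x|$ on $E$.

Assume now (\ref{eq:V}). Each $f\in D$ attains its minimum over $E$ at some point $x_f$. By Lemma~\ref{lem:min}, the quadratic polynomial $\Gamma(f)$ vanishes at $x_f$. By (\ref{eq:V}), the constant matrix $Q_f=\half\nabla^2\Gamma(f)$ is positive semi-definite. Define affine functions $\lambda_f,\eta_f^1,\ldots,\eta_f^p$ by
\[
\lambda_f(x)=\nabla\Gamma(f)(x_f)(x-x_f),\qquad
(\eta_f^1(x),\ldots,\eta_f^p(x))^\top=Q_f^{1/2}(x-x_f).
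\]

\begin{lemma}\label{lem:decomp}
The functions $\lambda_f$ and $\eta_f^k$ do not depend on the choice of $x_f$ and depend continuously on $f\in D$. They satisfy
\begin{equation}\label{eq:decomp}
\Gamma(f)=\lambda_f+\sum_{k=1}^p(\eta_f^k)^2,\qquad\lambda_f\ge0\text{ on }E.
\end{equation}
\end{lemma}
\begin{proof}
The identity is Taylor's formula at $x_f$. As $\Gamma(f)\ge0$ on $E$, the point $x_f$ also minimizes $\Gamma(f)$ over the convex set $E$, whence $\lambda_f\ge0$ on $E$.

Let $x'$ be another minimizer of $f$. Then $\Gamma(f)(x')=0$, so (\ref{eq:decomp}) gives $Q_f^{1/2}(x'-x_f)=0$. Thus replacing $x_f$ by $x'$ changes neither $\eta_f^k$ nor, by (\ref{eq:decomp}), $\lambda_f$.

If $f_n\to f$ in $D$, then the points $x_{f_n}$ are bounded and each of their limit points minimizes $f$. Since also $Q_{f_n}^{1/2}\to Q_f^{1/2}$, continuity follows.
\end{proof}

Note that $\A$ maps $\mathcal L$ into itself.

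\begin{definition}
The \emph{stochastic Riccati equation} is the equation in $D$ given by
\begin{equation}\label{eq:riccati}
\dd F_t=\bigl(\A F_t-\half\lambda_{F_t}\bigr)\dd t+\sum_{k=1}^p\eta^k_{F_t}\,\dd\widehat W^k_t,\qquad F_0=f,
\end{equation}
where $\widehat W$ is a Brownian motion. We write $\widehat\PP$ and $\hE$ for probability and expectation on the space carrying a weak solution, and $\B$ for the second order differential operator on $D$ associated with (\ref{eq:riccati}).
\end{definition}

If $c$ is affine, then $Q_f=0$ and (\ref{eq:riccati}) reduces to the usual Riccati equation $\dot F=\A F-\half\Gamma(F)$. In general, fix $x\in E$ and $G\in C^2(0,\infty)$, and apply $\B$ to the function $f\mapsto G(f(x))$. By (\ref{eq:decomp}) and (\ref{eq:chain}),
\begin{equation}\label{eq:key}
\begin{split}
\B\,G(f(x))&=G'(f(x))\bigl(\A f-\half\lambda_f\bigr)(x)+\half G''(f(x))\sum_k\eta_f^k(x)^2\\
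&=\A(G\circ f)(x)-\half(G'+G'')(f(x))\,\lambda_f(x).
\end{split}
\end{equation}
We use this identity twice. For $G(y)=e^{-y}$ the last term vanishes, which gives duality. For a function with $G'+G''\geq0$ it has a sign, which will give non-explosion.

\subsection{The transform formula and well-posedness}

Our first main result is the following.

\begin{theorem}\label{th:formula}
Suppose $E$ is a state space that contains no line, and assume (\ref{eq:V}). For every $f\in D$, equation (\ref{eq:riccati}) has a weak solution that stays in $D$ for all $t\ge0$. For any such solution $F$, and any solution $\PP$ of the martingale problem with initial law $\nu$, it holds that
\begin{equation}\label{eq:formula}
\E\exp(-f(X_t))=\int_E\hE\exp(-F_t(x))\,\nu(\dd x),\quad t\ge0.
\end{equation}
\end{theorem}
\begin{proof}
The existence of $F$ is proved in Section~\ref{sec:nonexp}. Put $v(t,f)=\E\exp(-f(X_t))$ for $t\ge0$ and $f\in D$. The product of $e^{-f}$ with any polynomial is bounded on $E$, uniformly for $f$ in a compact subset of $D$. Hence $v$ is of class $C^{1,2}$, and we may differentiate with respect to $f$ under the expectation. It\^o's formula and (\ref{eq:key}) with $G(y)=e^{-y}$ give
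\[
\partial_tv(t,f)=\E\,(\A e^{-f})(X_t)=\B v(t,f).
\]
Therefore $v(t-s,F_s)$, $0\le s\le t$, is a local martingale under $\widehat\PP$. It takes values in $[0,1]$, so it is a martingale. Thus $v(t,f)=\hE\,v(0,F_t)$, which is (\ref{eq:formula}).
\end{proof}

In the second main result, lines are allowed.

\begin{theorem}\label{th:main}
Let $E$ be a closed convex state space and assume (\ref{eq:V}). Then the martingale problem for $\A$ is well-posed, and its solutions form a Feller process.
\end{theorem}
\begin{proof}
Suppose first that $E$ contains no line. The right-hand side of (\ref{eq:formula}) depends on $\PP$ only through $\nu$. So $\nu$ determines the Laplace transform of $X_t$ on the non-empty open set $\{\nabla f^\top:f\in D\}$, where it is finite. Hence $\nu$ determines the law of $X_t$, and uniqueness follows from Remark~\ref{rem:standard}, part~3. The extension to sets containing lines is the content of Section~\ref{sec:lines}.

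By uniqueness and Remark~\ref{rem:standard}, part~2, the map $x\mapsto\PP_x$ is weakly continuous. Lemma~\ref{lem:moments} with $q=-1$ shows that $\PP_x(|X_t|\le r)\to0$ as $|x|\to\infty$. So the transition semigroup preserves $C_0(E)$. It is strongly continuous because the paths are continuous.
\end{proof}

\begin{cor}\label{cor:psd}
Suppose the homogeneous quadratic part $c_2$ of $c$ is positive semi-definite on $\R^p$, for instance $c_2(x)=\sum_kM_kxx^\top M_k^\top$ with arbitrary matrices $M_k$. Then the martingale problem is well-posed on every closed convex state space.
\end{cor}
\begin{proof}
For every $u$ the quadratic form $x\mapsto u^\top c_2(x)u$ is non-negative, hence convex.
\end{proof}

The affine part $c-c_2$ need not be a diffusion matrix in its own right.

\begin{example}
Let $J=\operatorname{diag}(1,-1,\ldots,-1)$, $\Phi(x)=x^\top Jx-1$ and $E=\{x:\Phi(x)\ge0,\ x_1>0\}$. The matrix $c(x)=xx^\top-J$ is positive semi-definite on $E$ by the reverse Cauchy--Schwarz inequality, and $c\nabla\Phi^\top=2\Phi x$. Let $b$ be any affine function with $2x^\top Jb(x)\ge p-1$ on $\partial E$, which means that $\A\Phi\ge0$ there.

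If $g$ attains its maximum over $E$ at $x_0\in\partial E$, then $\nabla(g+\theta\Phi)(x_0)=0$ for some $\theta\ge0$. The Hessian of $g+\theta\Phi$ is negative semi-definite on the tangent space, which contains the range of $c(x_0)$. So $\A g(x_0)\le-\theta\A\Phi(x_0)\le0$. Hence $E$ is a state space and Corollary~\ref{cor:psd} applies.
\end{example}

Convexity of the variances is necessary for a formula of the type (\ref{eq:formula}).

\begin{prop}
Let $E$ be a state space that contains no line, and choose a solution $\PP_x$ for each $x\in E$. The following are equivalent.
\begin{enumerate}
\item Condition (\ref{eq:V}) holds.
\item For all $f\in D$ and $t\ge0$ there is a random affine function $F_t$ such that (\ref{eq:intro}) holds.
\item For all $f\in D$ and $t\ge0$ the function $x\mapsto\log\E_x\exp(-f(X_t))$ is convex on $E$.
\end{enumerate}
\end{prop}
\begin{proof}
The first assertion implies the second by Theorem~\ref{th:formula}, and the second implies the third by H\"older's inequality. Assume the third. For $f\in D$ the function
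\[
x\mapsto\lim_{t\downarrow0}t^{-1}\bigl(\log\E_x\exp(-f(X_t))+f(x)\bigr)=-\A f(x)+\half\Gamma(f)(x)
\]
is then convex, and hence so is $\Gamma(f)$. If $f\in\mathcal L$ is merely non-negative on $E$, apply this to $f+\varepsilon h\in D$ and let $\varepsilon\downarrow0$.
\end{proof}

\section{Non-explosion of the stochastic Riccati equation}\label{sec:nonexp}

Consider the situation of Theorem~\ref{th:formula}. After a translation we may assume that $E$ contains the closed ball with center $0$ and radius $\rho>0$. Then
\begin{equation}\label{eq:norm}
|\nabla f|\le f(0)/\rho,\quad f\in D.
\end{equation}
Throughout this section we take
\[
G(y)=e^{-y}y^{-p-1},\quad y>0.
\]
This function is decreasing and convex. Since $e^yG'(y)=-y^{-p-1}-(p+1)y^{-p-2}$ is increasing, it also satisfies $G'+G''\ge0$.

An element of $D$ can be close to the boundary of $D$ for two reasons: its minimum over $E$ is small, or it grows slowly along some recession direction. The following estimate covers both.

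\begin{lemma}\label{lem:barrier}
For every $r>0$ there is $\kappa_r>0$ such that
\[
\int_EG(f(x))\,\dd x\ge\frac{\kappa_r}{\delta(f)},\quad\text{for all $f\in D$ with $\|f\|\le r$}.
\]
\end{lemma}
\begin{proof}
For $x\in E$, let $T_x\subset E$ be the convex hull of $x$ and the ball of radius $\rho$. Its volume is at least $\kappa(1+|x|)$, with $\kappa>0$ depending only on $p$ and $\rho$. Put $M=r(1+\rho)+2$, so that $f\le M$ on the ball. Choose $x\in E$ such that
\[
f(x)\le2s,\quad\text{where } s=\delta(f)(1+|x|).
\]

Suppose $s\le1$. Then $f\le M$ on $T_x$, and therefore $f\le(M+2)s$ on the subset $(1-s)x+sT_x$ of $E$. This subset has volume at least $\kappa s^p(1+|x|)$, and $G((M+2)s)\ge s^{-p-1}G(M+2)$. Hence the integral is at least $\kappa G(M+2)/\delta(f)$.

Suppose $s>1$. Then $y=x/s$ lies in $E$ and satisfies $f(y)\le f(0)+2\le M$ and $1+|y|\ge1/\delta(f)$. Integrating over $T_y$ gives the lower bound $\kappa G(M)/\delta(f)$.
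\end{proof}

To obtain a Lyapunov function, we replace Lebesgue measure by the measure $\mu$ of Proposition~\ref{prop:mu}.

\begin{prop}\label{prop:lyap}
The function
\[
V(f)=f(0)+\int_EG(f(x))\,\mu(\dd x)
\]
is positive and of class $C^2$ on $D$. It satisfies $\B V\le CV$, and for every $r$ the set $\{V\le r\}$ is a compact subset of $D$.
\end{prop}
\begin{proof}
Write $V_1(f)$ for the integral. We divide the proof into two steps.

\emph{Step 1.} We prove the inequality. For $f$ in a compact subset of $D$ we have $f(x)\ge\varepsilon(1+|x|)$ on $E$, with a fixed $\varepsilon>0$. Hence $G(f(x))$, its first two derivatives with respect to $f$, and $\A(G\circ f)(x)$ are all bounded by $C\langle x\rangle^{-p-1}$, uniformly on that subset. By the first property of $\mu$, the function $V_1$ is $C^2$ and can be differentiated under the integral. Using (\ref{eq:key}), the inequalities $\lambda_f\ge0$ and $G'+G''\ge0$, and the second property of $\mu$, we get
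\[
\B V_1(f)\le\int\A(G\circ f)\,\dd\mu\le\gamma V_1(f).
\]
Applying $\B$ to $f\mapsto f(0)$ gives $\nabla f\,b(0)-\half\lambda_f(0)$. This is at most $|b(0)|f(0)/\rho$, by (\ref{eq:norm}). Thus $\B V\le CV$.

\emph{Step 2.} We show that $V_1(f)\to\infty$ as $\delta(f)\to0$, uniformly for $\|f\|\le r$. There is a constant $K>0$ with $|m_t(x)-x|\le Kt(1+|x|)$ for $t\le1$. Hence
\[
f(m_t(x))\le f_t(x),\quad x\in E,\qquad\text{where }f_t=f+Krt\,h .
\]
We have $f_t\in D$, with $\|f_t\|\le r':=r+Kr\|h\|$ and $\delta(f_t)\le\delta(f)+Kr\|h\|t$. Since $G$ is convex and decreasing, the third property of $\mu$ and Lemma~\ref{lem:barrier} yield
\[
V_1(f)\ge e^{-\gamma}\int_0^1\!\!\int_EG(f_t(x))\,\dd x\,\dd t
\ge e^{-\gamma}\kappa_{r'}\int_0^1\frac{\dd t}{\delta(f)+Kr\|h\|t}.
\]
The right-hand side tends to infinity as $\delta(f)\to0$.

On a sublevel set of $V$ the norm is bounded, by (\ref{eq:norm}). By Step~2, $\delta$ is then bounded away from zero on it. As $V$ is continuous, the sublevel set is compact in $D$.
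\end{proof}

We can now prove the existence assertion of Theorem~\ref{th:formula}.

\begin{prop}
For every $f\in D$, equation (\ref{eq:riccati}) has a weak solution that stays in $D$ for all $t\ge0$.
\end{prop}
\begin{proof}
The coefficients are continuous by Lemma~\ref{lem:decomp}, and the open convex set $D$ is diffeomorphic to $\R^{p+1}$. By \cite[Theorem~IV.2.3]{iw89} there is a weak solution up to an explosion time $\zeta$, such that on $\{\zeta<\infty\}$ it leaves every compact subset of $D$ before time $\zeta$. Let $\tau_r=\inf\{t<\zeta:V(F_t)\ge r\}$. By Proposition~\ref{prop:lyap}, we have $\tau_r<\zeta$ on $\{\zeta<\infty\}$, and $e^{-Ct}V(F_t)$ stopped at $\tau_r$ is a supermartingale. Therefore
\[
\widehat\PP(\zeta\le t)\le\widehat\PP(\tau_r\le t)\le e^{Ct}V(f)/r .
\]
Letting $r\to\infty$ gives $\zeta=\infty$ almost surely.
\end{proof}

\section{Extending uniqueness to state spaces with lines}\label{sec:lines}

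Consider the situation of Theorem~\ref{th:main}. After an orthogonal change of coordinates, $E=E_1\times\R^k$, where $E_1\subset\R^{p-k}$ is closed and convex and contains no line. We write $x=(y,z)$ and $X=(Y,Z)$, and partition $b$ and $c$ accordingly. If $k=p$, all terms involving $y$ are absent.

\begin{lemma}\label{lem:auto}
The blocks $b_1$ and $c_{11}$ do not depend on $z$, and the martingale problem on $E_1$ with these coefficients is well-posed.
\end{lemma}
\begin{proof}
Let $f$ belong to the cone $D$ associated with $E_1$, and regard it as a function on $\R^p$. It attains its minimum over $E$ on a whole fiber $\{y_f\}\times\R^k$. By Lemma~\ref{lem:min}, $\Gamma(f)=0$ and $\A f\ge0$ on this fiber. The affine function $\A f$ is therefore independent of $z$. So is $\Gamma(f)$, because a finite convex function that is constant on a line is constant on every parallel line.

The gradients of these functions $f$ fill an open set, which gives the first assertion. It follows that under any solution for $\A$, the process $Y$ solves the martingale problem for $(b_1,c_{11})$. So $E_1$ is a state space without lines on which (\ref{eq:V}) holds, and the part of Theorem~\ref{th:main} already proved applies.
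\end{proof}

The next proposition is close to \cite[Theorem~4.4]{fl16}, where a continuous factorization of $c$ that is Lipschitz in $z$ is assumed. We construct a factorization that is Lipschitz in $z$ but possibly discontinuous in $y$. The independence proved in Step~2 is a form of a result of Cherny \cite{che02}.

\begin{prop}
For every $x\in E$ the solution $\PP_x$ is unique.
\end{prop}
\begin{proof}
\emph{Step 1.} Let $^+$ denote the Moore--Penrose inverse. On $E$ define
\[
R=c_{21}(c_{11}^{1/2})^+,\qquad S=c_{22}-RR^\top,\qquad
\sigma=\begin{pmatrix}c_{11}^{1/2}&0\\ R&S^{1/2}\end{pmatrix}.
\]
Since $c$ is positive semi-definite, so is its Schur complement $S$, and $\sigma\sigma^\top=c$.

We claim that $R$ and $S^{1/2}$ are Lipschitz in $z$, uniformly in $y\in E_1$. By Lemma~\ref{lem:auto}, $R(y,\cdot)$ is a polynomial, and
\[
\tr(RR^\top)\le\tr c_{22}\le C(1+|y|^2+|z|^2).
\]
Hence $R(y,\cdot)$ is affine, with slope at most $\sqrt C$. It follows that $S(y,\cdot)$ is a positive semi-definite matrix function on all of $\R^k$, with second derivatives bounded uniformly in $y$. The square root of such a function is Lipschitz, with a constant depending only on that bound and on $k$ \cite[Theorem~5.2.3]{sv79}.

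\emph{Step 2.} Realize $\PP_x$ as the law of a weak solution with dispersion matrix $\sigma$ and Brownian motion $(W^1,W^2)$. We show that $Y$ and $W^2$ are independent. For deterministic $\theta\in L^2(\R_+,\R^k)$ let
\[
L=\exp\Bigl(\int_0^\infty\theta_t^\top\dd W^2_t-\half\int_0^\infty|\theta_t|^2\dd t\Bigr).
\]
The covariation of $Y$ and $W^2$ is zero. By Girsanov's theorem, $Y$ still solves the martingale problem for $(b_1,c_{11})$ under the measure with density $L$. Lemma~\ref{lem:auto} gives $\E(L\,\varphi(Y))=\E\varphi(Y)$ for every bounded measurable $\varphi$. The variables $L$ span a dense subspace of the square integrable functionals of $W^2$, so independence follows. Consequently the law of $(Y,W^2)$ does not depend on the choice of $\PP_x$.

\emph{Step 3.} Let $N=Y-y-\int b_1(Y)\,\dd t$, so that $\dd N=c_{11}^{1/2}(Y)\,\dd W^1$. Then
\[
\dd Z=b_2(Y,Z)\,\dd t+(c_{21}c_{11}^+)(Y,Z)\,\dd N+S^{1/2}(Y,Z)\,\dd W^2,
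\]
where the middle term equals $R(Y,Z)\,\dd W^1$. By Step~1 and Lemma~\ref{lem:moments}, the Picard iterates of this equation, started from the constant $z$, converge to $Z$ in $L^2$, uniformly on bounded time intervals. Each iterate is obtained by integration in the filtration generated by $(Y,W^2)$. Its joint law with $Y$ is therefore determined by the law of $(Y,W^2)$. By Step~2, the law of $(Y,Z)$ does not depend on the choice of $\PP_x$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{Additional results for cones}\label{sec:cones}

\subsection{Stationary distributions}

On a cone, mean reversion of the first moment suffices for ergodicity. No irreducibility is needed, and the multiplicative noise may be arbitrarily large.

\begin{theorem}\label{th:ergodic}
Consider the situation of Theorem~\ref{th:formula}. Suppose $E$ is a cone, with dual cone $E^*$, and all eigenvalues of $a$ have negative real part. Then there are $C,\varepsilon>0$ such that
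\begin{equation}\label{eq:contraction}
\bigl|\E_x\exp(-u^\top X_t)-\E_y\exp(-u^\top X_t)\bigr|\le Ce^{-\varepsilon t}|u|\,|x-y|
\end{equation}
for all $x,y\in E$, $u\in E^*$ and $t\geq0$. There is a unique stationary distribution, and $X_t$ converges to it in law from every initial value.
\end{theorem}
\begin{proof}
By continuity it suffices to take $u$ in the interior of $E^*$. Let $F$ solve (\ref{eq:riccati}) with $f(x)=1+u^\top x$. Every element of $D$ is minimized at the origin, so $\lambda_{F_s}$ is linear and $\nabla F_s^\top\in E^*$.

Fix $w\in E^\circ$ and put $w_s=e^{sa}w$. Then $w_s=\lim_{j\to\infty}m_s(jw)/j\in E$. The process $s\mapsto\nabla F_s\,w_{t-s}$ is non-negative, and by (\ref{eq:riccati}) its drift equals $-\half\lambda_{F_s}(w_{t-s})\le0$. Hence it is a supermartingale, and
\[
\hE|\nabla F_t|\le C\,\hE(\nabla F_t\,w)\le C\,u^\top w_t\le Ce^{-\varepsilon t}|u| .
\]
Since $F_t\ge0$ on $E$, formula (\ref{eq:formula}) now yields (\ref{eq:contraction}).

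As $\E_xh(X_t)=h(m_t(x))$ is bounded in $t$, the laws of $X_t$ are tight. By the Feller property and the Krylov--Bogolyubov theorem, there is a stationary distribution $\pi$. Integrating over $y$ with respect to $\pi$, we deduce from (\ref{eq:contraction}) and bounded convergence that the Laplace transform of $X_t$ converges on $E^*$ to that of $\pi$. Together with tightness, this gives convergence in law, and hence uniqueness of $\pi$.
\end{proof}

\subsection{Positive semi-definite matrices}

Let $E=S^n_+$, in the space $S^n$ of symmetric matrices with inner product $\tr(xy)$, and write $f_u(x)=\tr(ux)$. Suppose that $\alpha\in S^n_+$, $\beta\in S^n$ and a linear map $B$ on $S^n$ satisfy
\begin{equation}\label{eq:admissible}
\beta-(n-1)\alpha\in S^n_+,\qquad \tr(B(x)u)\ge0\ \text{ for all $x,u\in S^n_+$ with $\tr(xu)=0$}.
\end{equation}
By \cite[Theorem~2.4]{cfmt11}, these are exactly the conditions under which there is an affine diffusion on $S^n_+$ with drift $\beta+B(x)$ and variances $\Gamma(f_u)(x)=4\tr(xu\alpha u)$. Let $\A_0$ be its generator.

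Given $(n\times n)$-matrices $A_k$ and signs $\epsilon_k\in\{-1,1\}$, $k=1,\ldots,l$, define vector fields $\xi_k$ and a quadratic form $q$ on $\R^{n\times n}$ by
\[
\xi_kg(x)=\frac{\dd}{\dd s}\Big|_{s=0}g\bigl(e^{sA_k}xe^{sA_k^\top}\bigr),\qquad
q(M)=\sum_k\epsilon_k\bigl(\tr(A_kM)\bigr)^2 .
\]
Every quadratic form arises in this way. The operator
\begin{equation}\label{eq:matrixop}
\A=\A_0+\half\sum_k\epsilon_k\xi_k^2
\end{equation}
has affine drift, and its variances are
\[
\Gamma(f_u)(x)=4\tr(xu\alpha u)+4q(xu).
\]
In this family, convexity of the variances is automatic.

\begin{theorem}\label{th:matrix}
Assume (\ref{eq:admissible}). The diffusion matrix of (\ref{eq:matrixop}) is positive semi-definite on $S^n_+$ if and only if $q(M)\ge0$ for all matrices $M$ with only real eigenvalues. In that case the martingale problem on $S^n_+$ is well-posed and its solutions form a Feller process.
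\end{theorem}
\begin{proof}
Suppose the diffusion matrix is positive semi-definite on $S^n_+$. Scaling $x$ shows that $q(xu)\ge0$ for $x\in S^n_+$ and $u\in S^n$. A matrix $P\Lambda P^{-1}$ with $\Lambda$ real and diagonal is the product of $x=PP^\top$ and $u=(P^{-1})^\top\Lambda P^{-1}$. These matrices are dense among those with real eigenvalues, so the condition on $q$ is necessary.

Conversely, assume this condition. If $x,u\in S^n$ and \emph{one of the two} is positive semi-definite, then $xu$ has real eigenvalues, so $q(xu)\geq0$. Taking $x\in S^n_+$ shows that the diffusion matrix is positive semi-definite. Taking $u\in S^n_+$ shows that $x\mapsto q(xu)$ is a non-negative quadratic form on $S^n$, which gives (\ref{eq:V}).

By Theorem~\ref{th:main} and Remark~\ref{rem:standard}, part~4, it remains to check the positive maximum principle. It holds for $\A_0$. Let $g$ attain its maximum over $S^n_+$ at $x_0$, and let $\mathcal O$ be the manifold of matrices in $S^n_+$ with the same rank as $x_0$. The fields $\xi_k$ are tangent to $\mathcal O$. The restriction of $g$ to $\mathcal O$ has a critical point at $x_0$, with negative semi-definite Hessian $H$. Thus
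\[
\sum_k\epsilon_k\xi_k^2g(x_0)=\sum_k\epsilon_kH\bigl(\xi_k(x_0),\xi_k(x_0)\bigr).
\]
This is the contraction of $H$ with the tensor $\sum_k\epsilon_k\xi_k(x_0)\otimes\xi_k(x_0)$. That tensor is positive semi-definite, since its quadratic form is $u\mapsto4q(x_0u)$. So the sum is non-positive.
\end{proof}

\begin{cor}
Assume (\ref{eq:admissible}) and let $W$ be an $(n\times n)$-matrix of independent Brownian motions. For every initial value in $S^n_+$, of any rank, equation (\ref{eq:matrix}) has an $S^n_+$-valued weak solution, which is unique in law. If all eigenvalues of $B$ have negative real part, it converges in law to a unique stationary distribution.
\end{cor}
\begin{proof}
Let the $A_k$ run through an orthonormal basis of the symmetric matrices, with $\epsilon_k=1$, and an orthonormal basis of the skew-symmetric matrices, with $\epsilon_k=-1$. Then $q(M)=\tr(M^2)$, which is non-negative if $M$ has real eigenvalues. The variances of (\ref{eq:matrixop}) are $4\tr(xu(\alpha+x)u)$, which are those of (\ref{eq:matrix}). The drift of $\half\sum_k\epsilon_k\xi_k^2$ is
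\[
\half\sum_k\epsilon_k\bigl(A_k^2x+2A_kxA_k^\top+x(A_k^\top)^2\bigr)=(n+1)x .
\]
Condition (\ref{eq:admissible}) is unchanged when $B(x)$ is replaced by $B(x)-(n+1)x$. The result now follows from Theorems~\ref{th:matrix} and~\ref{th:ergodic}.
\end{proof}

\begin{remark}
For $n\ge2$ there are $x,u\in S^n$ for which $xu$ is skew-symmetric and non-zero, so that $\tr(xuxu)<0$. Hence the quadratic part of the diffusion matrix in (\ref{eq:matrix}) is not that of any noise with linear coefficients. In particular, (\ref{eq:matrix}) cannot be written as an affine equation with an additional linear Brownian noise term, on which one could condition.
\end{remark}

\end{document}
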